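\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}'}
\newcommand{\bN}{\bar{\mathcal{N}}}
\newcommand{\bM}{\bar{\mathcal{M}}'}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bI}{\bar{\mathcal{I}}}
\newcommand{\bJ}{\bar{\mathcal{J}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Commuting quantum traces for reflection algebras: a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Avan and Doikou on the commutation of
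quantum traces for reflection algebras. The generalized reflection equation and
its dual are multiplied as they stand, and the theorem is read off from the
trace of the product. Neither equation has to be transposed.
\end{abstract}

\section{Introduction}

Quantum traces were introduced by Maillet \cite{Mai} as commuting operators which
quantize the traces of powers of a classical Lax matrix. For the quantum group
relation
\begin{equation}
R_{12}(\lambda_1-\lambda_2)\,L_1(\lambda_1)\,L_2(\lambda_2)
=L_2(\lambda_2)\,L_1(\lambda_1)\,R_{12}(\lambda_1-\lambda_2)
\label{rll}
\end{equation}
the reason for commutation is visible at once: the two products of Lax matrices
are conjugate, so they have the same trace.

Reflection algebras \cite{Che,Skl} are defined instead by
\begin{equation}
R_{12}(\lambda_1-\lambda_2)\,T_1\,R_{21}(\lambda_1+\lambda_2)\,T_2
=T_2\,R_{12}(\lambda_1+\lambda_2)\,T_1\,R_{21}(\lambda_1-\lambda_2),
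\label{re}
\end{equation}
where $T_i=T_i(\lambda_i)$. Sklyanin \cite{Skl} obtained commuting operators by
pairing $T$ with a solution of a dual equation. Avan and Doikou \cite{AD}
extended both equations to tensor products of auxiliary spaces, in the spirit of
the fusion procedure of \cite{MN}. Their main theorem says that the traces built
from any solutions of these generalized equations commute. Our purpose is to
reprove it by an argument close to the one for (\ref{rll}).

The proof in \cite{AD} is modelled on \cite{Skl}. One trace is transposed and two
resolutions of the identity are inserted. Partial transpositions are then moved
around until one side of each reflection equation appears, the dual one in
transposed form. The equations are applied, and all the preparatory steps are
undone. The same route is taken, under weaker hypotheses, in \cite{NADR} and
\cite{Vla}, and it remains in current use \cite{KA}.

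Two other approaches are closer to ours. Freidel and Maillet \cite{FM} and Kulish
and Sasaki \cite[Sections 4 and 6]{KS} treat $T$ as a vector and the dual solution
as a covector, and obtain commutation by multiplying the two exchange relations.
For this both relations must first be rewritten, by means of a matrix on the
fourth tensor power of the auxiliary space assembled from transposed and inverted
$R$ matrices. Isaev and Ogievetsky \cite[Propositions 4 and 5]{IO} express
crossing--unitarity as an identity for a partial trace, and nest one trace inside
another. They work with Hecke type $R$ matrices, and their dual solution is
trivial or a c-number matrix.

We borrow the multiplication from the first approach and the partial trace
identity from the second. What we add is the observation that no rewriting is
needed, even for fused spaces and operator-valued dual solutions. The ordinary
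matrix product of the two equations already has the nested form, provided that
the antimorphism in the definition of the traces is applied last.

Let $R(\lambda)$ be a c-number matrix on two copies of a finite-dimensional space,
and let $M$ be an invertible symmetric matrix on one copy. We shall use three
conditions.

\smallskip
{\bf I.} Unitarity:
\begin{equation}
R_{12}(\lambda)\,R_{21}(-\lambda)=\zeta(\lambda)\,1 .
\label{uni}
\end{equation}

{\bf II.} Crossing--unitarity:
\begin{equation}
R_{21}(\lambda)^{t_1}\,M_1^{-1}\,R_{12}(-\lambda-2\rho)^{t_1}\,M_1
=\xi(\lambda)\,1 .
\label{cross}
\end{equation}

{\bf III.} Compatibility with $M$:
\begin{equation}
[R_{12}(\lambda),\,M_1M_2]=0 .
\label{rmm}
\end{equation}

All three are assumed in \cite{AD}, where $M=V^tV$ with $V^2=1$. The other
assumptions made there (the Yang--Baxter equation, the symmetry
$R_{12}=R_{21}^{t_1t_2}$ and the crossing relation) will not be needed. As in
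\cite{AD}, spectral parameters are generic, so that one may divide by the scalars
$\zeta$ and $\xi$. For solutions meromorphic in these parameters the conclusion
extends to the remaining values by continuity.

The proof has two steps:

\smallskip
{\bf 1.} Two Lemmas extend conditions I and II to fused $R$ matrices. Both are
proved by removing one pair of factors at a time.

{\bf 2.} We multiply the two generalized reflection equations and take the trace.
The Lemmas then remove every $R$ matrix.

\smallskip
No result of \cite{AD} is used. We close with some comments on the range of the
argument.

\section{Commuting traces}

\subsection{Review on fused $R$ matrices}

Each label $i$ carries an auxiliary space $V_i$ and a spectral parameter
$\lambda_i$. For an ordered set of labels $\cI$ we write $\bI$ for the same set in
reverse order, $V_{\cI}=\bigotimes_{i\in\cI}V_i$ and $M_{\cI}=\prod_{i\in\cI}M_i$.
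The fused $R$ matrix of two disjoint ordered sets is
\begin{equation}
R_{\cI\cJ}(\lambda_{\cI}-\lambda_{\cJ})
=\prod_{j\in\cJ}\ \prod_{i\in\cI}R_{ij}(\lambda_i-\lambda_j),
\label{fused}
\end{equation}
with factors written from left to right in the order of each set. Other arguments
are treated in the same way, factor by factor.

Factors with no common label commute, so the two product signs in (\ref{fused})
may be interchanged. It follows that $R_{\bJ\bI}$ runs through the same pairs of
labels as $R_{\cI\cJ}$, in the opposite order.

From now on $\cN=\langle1\ldots n\rangle$ and $\cM=\langle1'\ldots m'\rangle$. The
fused form of (\ref{rll}) is
$R_{\cN\bM}\,\cL_{\cN}\,\cL_{\cM}=\cL_{\cM}\,\cL_{\cN}\,R_{\cN\bM}$.
Its solutions give commuting traces $\Tr_{\cN}\cL_{\cN}$, because an invertible
c-number matrix can be moved around a trace. We shall now reproduce this mechanism
for reflection algebras.

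\subsection{Commuting traces for reflection algebras}

Let $\mathcal{A}$ be an algebra of operators on $q\otimes q_b$, the product of a
bulk and a boundary quantum space. Let $\mathcal{B}$ be an algebra of operators on
a second such product $q'\otimes q'_b$. As in \cite{AD}, $\mathcal{B}$ has a
transposition $*=t_{q'q'_b}$. We use only that it is linear and that
$(xy)^*=y^*x^*$.

We consider matrices $\cT_{\cN}=\cT_{\cN}(\lambda_{\cN})$ and
$\cK_{\cN}=\cK_{\cN}(\lambda_{\cN})$ on $V_{\cN}$, with entries in $\mathcal{A}$ and
$\mathcal{B}$ respectively. Their products have entries in
$\mathcal{B}\otimes\mathcal{A}$, and all traces are over auxiliary spaces. The
generalized reflection equations of \cite{AD} are
\begin{equation}
\begin{split}
&R_{\cM\bN}(\lambda_{\cM}-\lambda_{\cN})\ \cT_{\cM}\
 R_{\cN\cM}(\lambda_{\cN}+\lambda_{\cM})\ \cT_{\cN}\\
&\qquad=\cT_{\cN}\ R_{\cM\cN}(\lambda_{\cN}+\lambda_{\cM})\ \cT_{\cM}\
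 R_{\bN\cM}(\lambda_{\cM}-\lambda_{\cN}),
\end{split}
\label{gre}
\end{equation}
and their duals are
\begin{equation}
\begin{split}
&\cK_{\cN}\ M_{\cM}\,R_{\bM\bN}(-\lambda_{\cN}-\lambda_{\cM}-2\rho)\,M_{\cM}^{-1}\
 \cK_{\cM}\ R_{\cN\bM}(\lambda_{\cN}-\lambda_{\cM})\\
&\ =R_{\bM\cN}(\lambda_{\cN}-\lambda_{\cM})\ \cK_{\cM}\
 M_{\cM}^{-1}\,R_{\bN\bM}(-\lambda_{\cN}-\lambda_{\cM}-2\rho)\,M_{\cM}\ \cK_{\cN}.
\end{split}
\label{dgre}
\end{equation}

To shorten them we name the four outer matrices,
\begin{align*}
A&=R_{\cM\bN}(\lambda_{\cM}-\lambda_{\cN}), &
D&=R_{\bN\cM}(\lambda_{\cM}-\lambda_{\cN}),\\
A'&=R_{\cN\bM}(\lambda_{\cN}-\lambda_{\cM}), &
D'&=R_{\bM\cN}(\lambda_{\cN}-\lambda_{\cM}),
\end{align*}
and we put
\[
R^+_{ij}=R_{ij}(\lambda_i+\lambda_j),\qquad
\tR_{ij}=M_i\,R_{ij}(-\lambda_i-\lambda_j-2\rho)\,M_i^{-1}.
\]
These are fused as in (\ref{fused}). By condition III we also have
$\tR_{ij}=M_j^{-1}R_{ij}(-\lambda_i-\lambda_j-2\rho)M_j$. Conjugation by $M_{\cM}$
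acts factor by factor, so (\ref{gre}) and (\ref{dgre}) read
\begin{align}
A\ \cT_{\cM}\,R^+_{\cN\cM}\,\cT_{\cN}
 &=\cT_{\cN}\,R^+_{\cM\cN}\,\cT_{\cM}\ D,
\label{T}\\
\cK_{\cN}\,\tR_{\bM\bN}\,\cK_{\cM}\ A'
 &=D'\ \cK_{\cM}\,\tR_{\bN\bM}\,\cK_{\cN}.
\label{K}
\end{align}
Finally let
\[
\zeta_{\cI\cJ}=\prod_{i\in\cI,\,j\in\cJ}\zeta(\lambda_i-\lambda_j),\qquad
\xi_{\cI\cJ}=\xi_{\cJ\cI}=\prod_{i\in\cI,\,j\in\cJ}\xi(\lambda_i+\lambda_j).
\]

\head{Lemma 1: Fused unitarity}
{\it One has $A'A=DD'=\zeta_{\cN\cM}\,1$.}

\head{Lemma 2: Fused crossing--unitarity under the trace}
{\it Let $\cI$ and $\cJ$ be disjoint ordered sets. Let $X$ be any matrix with
operator entries which acts as the identity on $V_{\cJ}$; it may act on any other
auxiliary spaces. Then}
\begin{equation}
\Tr_{\cI}\big(\tR_{\bI\bJ}\ X\ R^+_{\cJ\cI}\big)=\xi_{\cI\cJ}\,\Tr_{\cI}X .
\label{peel}
\end{equation}

\head{Proof of Lemma 1}
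In each product the second matrix runs through the pairs of the first in the
opposite order. By (\ref{uni}) the factors cancel from the middle outwards. A pair
$i\in\cN$, $j\in\cM$ leaves $\zeta(\lambda_i-\lambda_j)$ in $A'A$ and
$\zeta(\lambda_j-\lambda_i)$ in $DD'$. These are equal, since the trace of
(\ref{uni}) shows that $\zeta$ is even. \done

\head{Proof of Lemma 2}
$\bullet$ Suppose that $\cI=\langle i\rangle$ and $\cJ=\langle j\rangle$. As $M$ is
symmetric, (\ref{cross}) says that the finite matrices $\tR_{ij}^{\,t_i}$ and
$(R^+_{ji})^{t_i}$ are mutually inverse up to the factor $\xi_{ij}$. Let
$\tilde r_{ab}$ and $r_{ab}$ be the entries of $\tR_{ij}$ and $R^+_{ji}$ with
respect to $V_i$, which are operators on $V_j$. Then
$\sum_a\tilde r_{ab}\,r_{ca}=\xi_{ij}\,\delta_{bc}$. The entries of $X$ with
respect to $V_i$ commute with operators on $V_j$, whence
\[
\Tr_i\big(\tR_{ij}\,X\,R^+_{ji}\big)
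=\sum_{a,b,c}\tilde r_{ab}\,X_{bc}\,r_{ca}=\xi_{ij}\sum_bX_{bb}.
\]

$\bullet$ For $\cI=\langle i\rangle$ and $\cJ=\langle j_1\ldots j_p\rangle$, the
left side of (\ref{peel}) is
\[
\Tr_i\big(\tR_{ij_p}\cdots\tR_{ij_1}\ X\ R^+_{j_1i}\cdots R^+_{j_pi}\big).
\]
Only the two outermost factors act on $V_{j_p}$, so the first case replaces them
by $\xi_{ij_p}$. Repeat with $j_{p-1},\ldots,j_1$.

$\bullet$ For $\cI=\langle i_1\ldots i_s\rangle$, the matrix under the trace is
\[
\tR_{i_s\bJ}\cdots\tR_{i_1\bJ}\ X\ R^+_{\cJ i_1}\cdots R^+_{\cJ i_s}.
\]
Only the three innermost factors act on $V_{i_1}$. By the second case $\Tr_{i_1}$
replaces them by $\xi_{i_1\cJ}\Tr_{i_1}X$, which again acts as the identity on
$V_{\cJ}$. Repeat with $i_2,\ldots,i_s$. \done

We can now prove the main result of \cite{AD}.

\head{Theorem}
{\it Let $\cT_{\cN}$ be any set of solutions of (\ref{gre}) and $\cK_{\cN}$ any set
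of solutions of (\ref{dgre}). Let $\cK^*_{\cN}$ be obtained by applying $*$ to each
entry of $\cK_{\cN}$. Then the operators
\begin{equation}
H_{\cN}=\Tr_{\cN}\big(\cK^*_{\cN}(\lambda_{\cN})\,\cT_{\cN}(\lambda_{\cN})\big)
\label{H}
\end{equation}
on $q\otimes q_b\otimes q'\otimes q'_b$ satisfy $[H_{\cN},H_{\cM}]=0$.}

\head{Proof}
Multiply (\ref{K}) by (\ref{T}), in this order. Since $A'A=\zeta_{\cN\cM}$,
\begin{equation}
\begin{split}
&\zeta_{\cN\cM}\ \cK_{\cN}\,
 \big(\tR_{\bM\bN}\,\cK_{\cM}\cT_{\cM}\,R^+_{\cN\cM}\big)\,\cT_{\cN}\\
&\qquad=D'\ \cK_{\cM}\,
 \big(\tR_{\bN\bM}\,\cK_{\cN}\cT_{\cN}\,R^+_{\cM\cN}\big)\,\cT_{\cM}\ D .
\end{split}
\label{product}
\end{equation}
Take the trace over $V_{\cN}\otimes V_{\cM}$. The c-number matrix $D$ moves around
the trace and gives $DD'=\zeta_{\cN\cM}$. Lemma 2 evaluates $\Tr_{\cM}$ of the
bracket on the left and $\Tr_{\cN}$ of the bracket on the right. Dividing by
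$\zeta_{\cN\cM}\,\xi_{\cN\cM}$ we are left with
\begin{equation}
\Tr_{\cN}\Big(\cK_{\cN}\,\Tr_{\cM}\big(\cK_{\cM}\cT_{\cM}\big)\,\cT_{\cN}\Big)
=\Tr_{\cM}\Big(\cK_{\cM}\,\Tr_{\cN}\big(\cK_{\cN}\cT_{\cN}\big)\,\cT_{\cM}\Big).
\label{nested}
\end{equation}
In components the left side is
\[
\sum_{a,b,c,d}(\cK_{\cN})_{ab}\,(\cK_{\cM})_{cd}\ \otimes\
(\cT_{\cM})_{dc}\,(\cT_{\cN})_{ba}.
\]
The map $*\otimes\mathrm{id}$ reverses the two $\cK$ entries and so sends this sum
to $H_{\cM}H_{\cN}$. In the same way it sends the right side to $H_{\cN}H_{\cM}$.
\done

\subsection{Dressed and undressed quantum traces}

Nothing was assumed about the way the solutions were obtained. The Theorem
therefore covers the fused solutions of \cite{AD} and all their dressings.

Lemma 2 also explains why a dressing is needed to obtain new operators. Write
$\cN^-=\langle2\ldots n\rangle$. Starting from $\cT^0_i=T_i(\lambda_i)$ and
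$\cK^0_i=K_i(\lambda_i)$, the undressed matrices of \cite{AD} are given by
\[
\cT^0_{\cN}=T_1\,R^+_{\cN^-1}\,\cT^0_{\cN^-},\qquad
\cK^0_{\cN}=\cK^0_{\cN^-}\,\tR_{1\bN^-}\,K_1 .
\]
The following is \cite[Proposition 3]{AD}, with the scalar factor made explicit.

\head{Proposition: Decoupling of undressed traces}
{\it Let $t(\lambda)=\Tr\big(K^*(\lambda)T(\lambda)\big)$. The trace (\ref{H}) of the
undressed matrices is}
\[
H^0_{\cN}=\Big(\prod_{i<j}\xi(\lambda_i+\lambda_j)\Big)\
t(\lambda_1)\cdots t(\lambda_n).
\]

\head{Proof}
Lemma 2 with $\cI=\langle1\rangle$ and $\cJ=\cN^-$ gives
\[
\Tr_{\cN}\big(\cK^0_{\cN}\cT^0_{\cN}\big)=\xi_{1\cN^-}\,
\Tr_{\cN^-}\big(\cK^0_{\cN^-}\Tr_1(K_1T_1)\,\cT^0_{\cN^-}\big).
\]
Applying $*\otimes\mathrm{id}$ as above yields
$H^0_{\cN}=\xi_{1\cN^-}\,t(\lambda_1)\,H^0_{\cN^-}$, and we conclude by induction.
\done

Factorizations of this kind underlie the fusion of open transfer matrices
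\cite{MN}. A universal version, for Hopf algebras, is given in \cite{AV}.

\section{Conclusion and outlook}

The two identities for $R$ on which the proof rests are those of Sklyanin. Each
hypothesis now enters at a single step:

\smallskip
{\bf Step 1 -} The two reflection equations give the matrix identity
(\ref{product}), from which unitarity removes the outer $R$ matrices.

{\bf Step 2 -} Crossing--unitarity removes the inner $R$ matrices. Its translation
into components, at the start of Lemma 2, is the only appearance of a partial
transposition.

{\bf Step 3 -} The antimorphism turns the nested traces (\ref{nested}) into
products.

\smallskip
This separation has two consequences.

\head{Extension to general quadratic algebras}
Let $A,B,C,D$ now be any c-number matrices on $V_1\otimes V_2$ such that $A$, $D$,
$B^{t_1}$ and $C^{t_2}$ are invertible. Put
$\widetilde B=((B^{t_1})^{-1})^{t_1}$ and $\widetilde C=((C^{t_2})^{-1})^{t_2}$, and
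suppose that
\[
A\,T_1\,B\,T_2=T_2\,C\,T_1\,D,\qquad
K_2\,\widetilde B\,K_1\,A^{-1}=D^{-1}K_1\,\widetilde C\,K_2 .
\]
The product of the second equation by the first is
\[
K_2\,\big(\widetilde B\,K_1T_1\,B\big)\,T_2
=D^{-1}K_1\,\big(\widetilde C\,K_2T_2\,C\big)\,T_1\,D .
\]
The first case of Lemma 2 applies to both brackets, with scalar factor $1$. Hence
$\Tr_1(K_1^*T_1)$ and $\Tr_2(K_2^*T_2)$ commute.

The antimorphism may take its values in another algebra. In particular, given an
algebra of operators, one may take for $\mathcal{B}$ its opposite and for $*$ the
identity map. The equation for $K$ is then the transpose of the dual equation used
in \cite{NADR} and \cite{Vla}. Thus the non-dynamical commutation theorems of those
papers follow from the same argument, with no transposition on the quantum space.

\head{Extension to interacting quantum spaces}
Steps 1 and 2 never exchange an entry of $\cK$ with an entry of $\cT$. Let the
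entries of both lie in one associative algebra $\mathcal{E}$, with no commutation
assumed. Any $x\in\mathcal{E}$ commutes with the c-number matrix $A'$, so it may be
placed between (\ref{K}) and (\ref{T}) when they are multiplied. The derivation of
(\ref{nested}) then shows that the linear maps
\[
h_{\cN}:\mathcal{E}\to\mathcal{E},\qquad
h_{\cN}(x)=\Tr_{\cN}\big(\cK_{\cN}\,x\,\cT_{\cN}\big)
\]
commute with one another. The independence of the two quantum spaces serves only
to express these maps through the operators $H_{\cN}$.

\begin{thebibliography}{99}

\bibitem{Mai} J.-M. Maillet, {\it Lax equations and quantum groups},
Phys. Lett. B {\bf 245} (1990) 480.

\bibitem{Che} I. V. Cherednik, {\it Factorizing particles on a half-line and root
systems}, Theor. Math. Phys. {\bf 61} (1984) 977.

\bibitem{Skl} E. K. Sklyanin, {\it Boundary conditions for integrable quantum
systems}, J. Phys. A {\bf 21} (1988) 2375.

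\bibitem{AD} J. Avan and A. Doikou, {\it Commuting quantum traces: the case of
reflection algebras}, arXiv:math/0305424.

\bibitem{MN} L. Mezincescu and R. I. Nepomechie, {\it Fusion procedure for open
chains}, J. Phys. A {\bf 25} (1992) 2533.

\bibitem{NADR} Z. Nagy, J. Avan, A. Doikou and G. Rollet, {\it Commuting quantum
traces for quadratic algebras}, arXiv:math/0403246.

\bibitem{Vla} B. Vlaar, {\it Boundary transfer matrices and boundary quantum KZ
equations}, arXiv:1408.3364.

\bibitem{KA} I. Kotikov and P. Antonenko, {\it Baxter $\mathbb{Q}$-operator and
Separation of Variables for BC-type open $SL(2,\mathbb{C})$ spin chain},
arXiv:2611.16105.

\bibitem{FM} L. Freidel and J.-M. Maillet, {\it Quadratic algebras and integrable
systems}, Phys. Lett. B {\bf 262} (1991) 278.

\bibitem{KS} P. P. Kulish and R. Sasaki, {\it Covariance properties of reflection
equation algebras}, arXiv:hep-th/9212007.

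\bibitem{IO} A. P. Isaev and O. V. Ogievetsky, {\it On Baxterized solutions of
reflection equation and integrable chain models}, arXiv:math-ph/0510078.

\bibitem{AV} A. Appel and B. Vlaar, {\it Boundary transfer matrices arising from
quantum symmetric pairs}, arXiv:2410.21654.

\end{thebibliography}

\end{document}
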